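\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\baselineskip15pt
\thispagestyle{empty}

\begin{center}\sf
{\Large Radiative shock waves of any size in general gases,}\vskip.2cm
{\Large with or without viscosity and heat conduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\begin{quote}\footnotesize\baselineskip 12pt
{\sf Abstract.}
We determine which shock waves of a radiating gas possess a profile, when radiation is described by an elliptic equation. The equation of state need not be convex, viscosity and heat conduction may be present or absent, and all the coefficients may depend on the state. A profile exists if and only if a strict chord condition holds, and its density is always monotone. The profile is unique for the radiative Euler equations with arbitrary opacities, and for a large class of viscous and heat-conducting gases. For a general viscosity law uniqueness is false: a single shock can have arbitrarily many profiles. For polytropic gases with constant opacities we also find the exact threshold for the {\sf Zel'dovich spike} in the presence of viscosity. It does not depend on the heat conductivity.
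\end{quote}

\section{Introduction}

A {\sf shock wave} of gas dynamics is the idealization of a thin layer, inside which dissipation carries the gas from one equilibrium to another. The layer is described by a traveling wave, called the {\sf profile} of the shock. In a hot gas three mechanisms take part in the transition: viscosity, heat conduction and radiation. This leads to the system
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t \rho+\partial_x(\rho u)=0,\\
&\partial_t (\rho u)+\partial_x(\rho u^2+p-\mu\,\partial_x u)=0,\\
&\partial_t (\rho E)+\partial_x(\rho E u+p u-\mu u\,\partial_x u-\kappa\,\partial_x\theta-\sigma_s^{-1}\partial_x n)=0,\\
&\partial_x(\sigma_s^{-1}\partial_x n)=\sigma_a\,(n-g(\theta)).
\end{aligned}\right.
\end{equation}
Here $\rho=1/v$ is the density, $u$ the velocity, $\theta$ the temperature, $E=e+\frac12u^2$ the specific total energy and $n$ the intensity of radiation. The pressure $p(v,\theta)$, the internal energy $e(v,\theta)$ and the emission $g(\theta)$ are smooth for $v,\theta>0$. We assume that
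\begin{equation}\label{eos}
p_\theta>0,\quad e_\theta>0,\quad e_v\geq0,\quad g'>0,\quad
p(v,\cdot)\ \textrm{maps $(0,\infty)$ onto itself}.
\end{equation}
No convexity is required. Ideal gases with temperature-dependent specific heat are included, and so is a monatomic gas ionized according to Saha's law. The opacities $\sigma_a,\sigma_s$ are arbitrary smooth positive functions of $(v,\theta)$. Each of the viscosity $\mu$ and the conductivity $\kappa$ is either a smooth positive function of $(v,\theta)$ or identically zero. For $\mu=\kappa=0$, system \eqref{model} reduces to the {\sf radiative Euler equations}.

The formal theory of radiative shocks is classical \cite{HB,ZR}. Rigorous constructions of profiles are known:\\
-- for the scalar Hamer model \cite{ST,KN,LMS1}, and for its viscous version with convex flux, either for weak shocks or for small viscosity when the inviscid profile has a jump \cite{CLM};\\
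-- for weak shocks of hyperbolic-elliptic systems \cite{LCG,LMS1,LMS2} (see \cite{CE} for recent quantitative estimates);\\
-- for the radiative Euler equations with constant opacities and the polytropic law
\begin{equation}\label{poly}
p=R\rho\,\theta,\qquad e=R\theta/(\gamma-1),\qquad \gamma>1,
\end{equation}
for large shocks \cite{CGLL} and for shocks of any size \cite{M}.

The last result, due to Mascia, is our starting point. It states that, for $g(\theta)=\sigma\theta^\alpha$, every Lax shock has a unique profile, with at most one jump. An extension to more general fluids is suggested in the conclusions of \cite{M}.

In the absence of radiation, Gilbarg \cite{G} proved existence and uniqueness of the profile for convex equations of state and arbitrary positive $\mu$ and $\kappa$. Without convexity, Pego \cite{P} showed that a shock satisfying Liu's entropy condition \cite{L} may have no profile, and that a simple restriction on the equation of state restores existence. Our use of the sign condition $e_v\geq 0$ in place of convexity follows his example.
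\vskip.25cm

By a {\sf shock} we mean two distinct states $(\rho_\pm,u_\pm,\theta_\pm)$ and a speed $c$ that satisfy the Rankine--Hugoniot conditions of the Euler equations with mass flux $j:=\rho_\pm(u_\pm-c)>0$. The case $j<0$ follows by reflection. We write $[\rho]=\rho_+-\rho_-$, which is not zero, and $B:=p_\pm+j^2v_\pm$. For $0<v<B/j^2$, the temperature $\Theta$ and the Hugoniot function $H$ along the Rayleigh line are defined by
\[
p(v,\Theta(v))=B-j^2v,\qquad
H(v):=e(v,\Theta(v))-e_-+\tfrac12(B-j^2v+p_-)(v-v_-).
\]
Thus $H(v_\pm)=0$. The {\sf chord condition} is
\begin{equation}\label{chord}
[\rho]\,H(v)>0\qquad\textrm{for all $v$ strictly between $v_-$ and $v_+$}.
\end{equation}
It is the strict Oleinik--Liu condition, written along the Rayleigh line. For the gas \eqref{poly}, $H$ is a concave parabola, and \eqref{chord} is equivalent to the Lax condition.

A {\sf profile} of the shock is a weak solution $(\rho,u,\theta,n)(x-ct)$ of \eqref{model}, locally of bounded variation, such that:\\
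-- $(\rho,\theta)$ stays in a compact subset of $(0,\infty)^2$, and $(\rho,u,\theta,n,\partial_xn)$ tends to $(\rho_\pm,u_\pm,\theta_\pm,g(\theta_\pm),0)$ at $\pm\infty$;\\
-- $n$ is locally Lipschitz, and so are $u$ if $\mu>0$ and $\theta$ if $\kappa>0$;\\
-- if $\mu=0$, every jump from $v_\ell$ to $v_r$ satisfies the entropy condition
\begin{equation}\label{adm}
(\rho_r-\rho_\ell)\bigl(\Psi(v)-\Psi(v_\ell)\bigr)\geq0\qquad\textrm{for $v$ between $v_\ell$ and $v_r$},
\end{equation}
where $\Psi:=H$ if $\kappa=0$ (adiabatic jumps) and $\Psi:=\Theta$ if $\kappa>0$ (isothermal jumps).

\begin{theorem}\label{thm:main}
Assume \eqref{eos} and consider any shock.\\
{\bf i.} System \eqref{model} has a profile for the shock if and only if \eqref{chord} holds.\\
{\bf ii.} Along every profile, $\rho$, $u$ and $n$ are strictly monotone. If $\mu>0$, the profile is smooth. If $\mu=0$, the number of its jumps is at most the number of local maximum points of $[\rho]\Psi$ strictly between $v_-$ and $v_+$.\\
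{\bf iii.} The profile is unique up to translations if both of the following hold:
\begin{gather}
[\rho]\,\partial_\theta(\mu\,\sigma_s)\geq0;\label{U1}\\
\textrm{either $\kappa=0$, or $\sigma_a/\sigma_s$ is constant and $\kappa\,\sigma_s$ depends only on $\theta$}.\label{U2}
\end{gather}
\end{theorem}

For the radiative Euler equations, \eqref{U1} and \eqref{U2} hold automatically. Hence every shock satisfying \eqref{chord} has exactly one profile, for every gas in the class \eqref{eos} and all opacities. Expansive shocks and shocks with sonic end states are included. The case of \eqref{poly} with constant opacities is \cite[Theorem 1.1]{M}. For compressive shocks and constant opacities, part {\bf iii} also covers every conductivity $\kappa(\theta)$ and every viscosity $\mu(v,\theta)$ that is nondecreasing in $\theta$.

Gilbarg's theorem suggests that uniqueness should hold with no condition on the viscosity. This is false as soon as radiation is present, even for a polytropic gas.

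\begin{theorem}\label{thm:many}
Assume \eqref{eos} and consider any shock satisfying \eqref{chord}. Let $\kappa,\sigma_a,\sigma_s$ and $\mu_0<\mu_*$ be positive constants. For every $N$ there is a smooth viscosity $\mu(v,\theta)$, with $\mu_0\leq\mu\leq\mu_*$, for which the shock has at least $N$ profiles, no two of them translates of each other.
\end{theorem}

The last statement concerns the overshoot of the temperature. As in \cite{M}, we measure the size of the shock by $\delta:=|[u]|/U_c$, where $U_c:=\frac12(u_++u_-)-c$. For the gas \eqref{poly}, $\delta$ ranges over $(0,2/\gamma)$.

\begin{theorem}\label{thm:spike}
Consider a Lax shock of the gas \eqref{poly}, with $g'>0$, constant opacities and any conductivity. Let $\mu=\mu(\theta)$ satisfy $0\leq\theta\,d\mu/d\theta\leq\mu$, and set
\[
\tau:=\sqrt{\sigma_a\sigma_s},\qquad \varepsilon:=\frac{\tau\,\mu(\theta_+)}{j},\qquad
\delta_{\rm spike}:=\frac{2(\gamma-1+\gamma\varepsilon)}{\gamma\,(2+\varepsilon)}.
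\]
If $\delta\leq\delta_{\rm spike}$, the temperature is monotone along every profile. If $\delta>\delta_{\rm spike}$, it exceeds $\theta_+$ somewhere along every profile.
\end{theorem}

For $\mu=0$ this is the value $(\gamma-1)/\gamma$, found in \cite{M} when $\kappa=0$. The threshold depends neither on $\kappa$ nor on $g$. If $\varepsilon\geq(3-\gamma)/(\gamma-1)$, there is no spike, however strong the shock.
\vskip.25cm

The analysis of \cite{M} takes place in a plane, whereas here the phase space has dimension up to four. What replaces planarity is that the unknowns form a chain (density, temperature, radiative flux, intensity), in which the sign of each derivative is determined by the unknown itself and its neighbours. Counting sign changes in such tridiagonal systems is a known technique \cite{S,FO}, as is the use of a count of this kind to compare connecting orbits \cite{BF}. Our main tool, Proposition \ref{prop:osc}, is a statement of the same type in which the first equation of the chain is replaced by a rule on signs. For this reason it applies to discontinuous profiles and needs no hyperbolicity of the end states.

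Section 2 derives the reduced system. Section 3 contains the oscillation principle and deduces from it monotonicity, the necessity of \eqref{chord}, and uniqueness. Profiles are constructed in Section 4. Section 5 completes the proofs of the three theorems, and Section 6 lists what remains open.

\section{Passing to the reduced system}\label{sec:red}

\subsection*{The profile equations}
Let a prime denote the derivative with respect to $z=x-ct$, and let $m:=n'/\sigma_s$. Conservation of mass gives $u=c+jv$. The momentum and energy equations can be integrated once. The constants are fixed by the end states, because $\mu u'$ and $\kappa\theta'$ then have limits at infinity, which must vanish. Space and time will not appear again, so the letters $x$ and $t$ are free. We set $x:=-v$, $a:=j\mu$ and
\[
P:=B-j^2v-p,\qquad L:=j\Bigl\{e-e_-+\tfrac12(B-j^2v+p_-)(v-v_-)\Bigr\}.
\]
The profile equations become
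\begin{equation}\label{red}
a\,x'=P(x,\theta),\qquad \kappa\,\theta'=L(x,\theta)-m,\qquad
m'=\sigma_a\,(n-g(\theta)),\qquad n'=\sigma_s\,m,
\end{equation}
with end states $W_\pm=(x_\pm,\theta_\pm,0,n_\pm)$, where $n_\pm:=g(\theta_\pm)$.

Every profile takes values in a compact subset of the rectangle $\mathcal Q:=\{0<v<B/j^2,\ \theta>0\}$. If $\mu=0$, this follows from $P=0$. If $\mu>0$, it follows because $v'>0$ whenever $v\geq B/j^2$, while $v_\pm<B/j^2$. Since $L_x=-j(e_v+B-j^2v)$, in $\mathcal Q$ we have
\begin{equation}\label{signs}
P_\theta<0,\qquad L_\theta>0,\qquad L_x<0,\qquad g'>0.
\end{equation}
We now regard $\Theta$ as a function of $x$, and put $F(x):=L(x,\Theta(x))=jH$. Then
\begin{equation}\label{same}
P(x,\theta),\quad \Theta(x)-\theta\quad\textrm{and}\quad F(x)-L(x,\theta)\quad\textrm{have the same sign}.
\end{equation}
If $a>0$, solutions are smooth. When $\kappa=0$, this is seen by solving $L=m$ for $\theta$.

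Changing the signs of $x,\theta,m,n$ and of the functions $P,L,g$ preserves \eqref{red}, \eqref{signs} and the entropy condition. For an expansive shock we perform this change once and for all. Thus {\it we may assume $x_-<x_+$}. Condition \eqref{chord} then reads $F>0$ in $(x_-,x_+)$, and \eqref{U1} reads $\partial_\theta(a\sigma_s)\geq0$.

\subsection*{Filling in the jumps}
To treat all cases together we use the graph completion of a function of bounded variation (see, e.g., \cite{BR}). If $a>0$, we simply put $t=z$.

If $a=0$, we parametrize the profile by $t=z+V(z)$, where $V$ is the variation of $x$, counted with sign from a fixed point. Each jump corresponds to an interval of values of $t$, which we call a {\sf segment}. On a segment $z,m,n$ are kept constant, and $x$ moves from $x_\ell$ to $x_r$ with unit speed. The temperature is kept constant if $\kappa>0$. If $\kappa=0$, it is defined by $L(x,\theta)=m$; by \eqref{signs}, this equation has a unique solution, lying between $\theta_\ell$ and $\theta_r$. Outside the segments $P=0$. On a segment, by \eqref{same}, the entropy condition \eqref{adm} says precisely that $P$ has the sign of $x_r-x_\ell$ or vanishes.

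In either case we obtain a locally Lipschitz curve, the {\sf completed profile}, which tends to $W_\pm$ as $t\to\pm\infty$. With a dot for $d/dt$ and $\omega:=\dot z\in[0,1]$, it satisfies almost everywhere
\begin{equation}\label{compl}
P\,\dot x\geq0,\qquad \kappa\,\dot\theta=\omega\,(L-m),\qquad
\dot m=\omega\,\sigma_a\,(n-g),\qquad \dot n=\omega\,\sigma_s\,m .
\end{equation}
Moreover, $L\equiv m$ if $\kappa=0$.

\section{Sign analysis of the reduced system}\label{sec:sign}

We call a linear system {\sf cooperative} if its coefficients are bounded and its off-diagonal coefficients and source terms are nonnegative. Solutions of such a system with nonnegative data stay nonnegative.

\subsection*{An oscillation principle}
Let $c_1,\dots,c_4$ be measurable functions on $\mathbb R$, bounded between positive constants. Let $\omega:\mathbb R\to[0,1]$ be measurable, with positive integral on every half-line, and let $\xi$ be measurable and locally bounded. We consider locally Lipschitz solutions, {\it tending to zero at $\pm\infty$}, of either of the systems
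\begin{gather}
\dot\vartheta+\dot\eta=\omega c_1\vartheta-\xi,\qquad \dot\eta=\omega c_2\,q,\qquad
\dot q=\omega\,(c_3\eta-c_4\vartheta);\label{linA}\\
\dot\eta=\omega c_2\,q,\qquad \dot q=\omega\,(c_3\eta-c_4q)-\xi.\label{linB}
\end{gather}
Given a continuous function $h$, we say that $\xi$ {\sf switches} on a component $J$ of $\{h\neq0\}$ if there is $t_J\in[\inf J,\sup J]$, possibly infinite, such that
\[
h\,\xi\geq0\quad\textrm{a.e. in }J\cap\{t<t_J\},\qquad h\,\xi\leq0\quad\textrm{a.e. in }J\cap\{t>t_J\}.
\]
We always take $h=\vartheta$ for \eqref{linA} and $h=q$ for \eqref{linB}. For \eqref{linA} we also write $\Phi:=\vartheta+\eta$.

\begin{lemma}\label{lem:half}
Consider \eqref{linA}, and assume that $\xi$ switches on every component $J$ of $\{\vartheta<0\}$. Then:\\
{\bf a.} there is no point where $\vartheta\geq0$, $q\leq0$ and $\eta<0$;\\
{\bf b.} $\Phi(t)>0$ for every real $t$ with $t_J\leq t<\sup J$;\\
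{\bf c.} there is no point $t\in J$ with $t\leq t_J$ and $q(t)\leq0\leq\eta(t)$.
\end{lemma}

\begin{proof}
1. Suppose that $t_J\leq t<t_*:=\sup J$ and $\Phi(t)\leq0$. We claim that
\begin{equation}\label{drop}
t_*<+\infty,\qquad \vartheta(t_*)=0,\qquad q(t_*)\leq0,\qquad \eta(t_*)<\Phi(t).
\end{equation}
On $(t,t_*)$ we have $\xi\geq0$, so $\dot\Phi\leq0$. If $\Phi$ were constant there, $\omega$ would vanish a.e. and $\vartheta$ would be a negative constant, whereas it tends to $0$ at $t_*$. So the limit of $\Phi$ at $t_*$ is smaller than $\Phi(t)\leq0$, and $t_*$ is finite. If $q(t_*)>0$, then $\dot\vartheta=\dot\Phi-\omega c_2q\leq0$ just before $t_*$, and $\vartheta$ could not climb to $0$. This proves \eqref{drop}.

2. If {\bf a} fails, $\eta$ has a negative minimum on the closed set $Z=\{\vartheta\geq0,\ q\leq0\}$. Let $t_0$ be the last point where it is attained. Near $t_0$ we have $c_3\eta-c_4\vartheta<0$. Hence $q\leq0$ and $\eta\leq\eta(t_0)$ just after $t_0$. These points cannot lie in $Z$, so $t_0=\inf J$ for a component $J$ of $\{\vartheta<0\}$. If $t_J>t_0$, then $\dot\vartheta\geq\omega c_1\vartheta$ just after $t_0$, which gives $\vartheta\geq0$. Therefore $t_J=t_0$. By \eqref{drop}, $t_*\in Z$ and $\eta(t_*)<\eta(t_0)$, a contradiction. This proves {\bf a}. Statement {\bf b} follows from {\bf a} and \eqref{drop}.

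3. Suppose that {\bf c} fails at $t$. In $J$, the pair $(-q,\eta)$ solves a cooperative system in reversed time. So $q\leq0\leq\eta$ on $J\cap(-\infty,t]$. There $\dot\vartheta\geq\omega c_1\vartheta$, which forces $\inf J=-\infty$. Then $\dot q\geq\omega c_4|\vartheta|$ on $(-\infty,t]$, and $q(t)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:osc}
Consider \eqref{linA} or \eqref{linB}, and assume that $\xi$ switches on every component of $\{h\neq0\}$. If $\eta$ is not identically zero, then $\eta$ never vanishes and $\xi\eta\geq0$ a.e. For \eqref{linA}, in addition, $\Phi\,\eta>0$.
\end{proposition}

\begin{proof}
The hypotheses are invariant under a change of sign of the solution and of $\xi$. So every statement below, and in Lemma \ref{lem:half}, has a mirror version.

1. We first note that a component $I$ of $\{\eta<0\}$ cannot have a finite endpoint $y$ with $q(y)=0$, if $\dot q+\lambda q\geq-C|\eta|$ in $I$ for some bounded function $\lambda$. Indeed, two integrations starting from $y$ give, for $t\in I$ near $y$,
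\[
|\eta(t)|=-\eta(t)\leq C'(t-y)^2\max|\eta|,
\]
with the maximum taken between $y$ and $t$. This forces $\eta=0$ in $I$ near $y$.

2. Consider \eqref{linA}. We claim that $\Phi<0$, and $\xi\leq0$ a.e., on the set $\{\eta<0\}$. Let $\eta(t)<0$. If $\vartheta(t)<0$, then $\Phi(t)<0$, and {\bf b} gives $t<t_J$. If $\vartheta(t)>0$, then $q(t)>0$ by {\bf a}. The mirror version of {\bf c} gives $t>t_J$, and that of {\bf b} gives $\Phi(t)<0$. In both cases $t$ lies in the part of $J$ where $\xi\leq0$. Finally, on $\{\vartheta=0,\ \eta<0\}$ we have $\Phi<0$, and $\xi=-\omega c_2q\leq0$ a.e., again by {\bf a}.

3. Suppose that a component $I$ of $\{\eta<0\}$ has a finite left endpoint $y$. Then $\eta(y)=0$, $q(y)\leq0$, and $\vartheta(y)=\Phi(y)\leq0$. If $\vartheta(y)<0$, then {\bf b} gives $y<t_J$, which contradicts {\bf c}. If $\vartheta(y)=0$, we use that $(\vartheta,-q,-\eta)$ solves in $I$ a cooperative system with source $(-\xi,0,0)$. Hence $\vartheta\geq0$ and $q\leq0$ in $I$, which contradicts {\bf a}.

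By this and its mirror version, $\{\eta\neq0\}$ is a single interval $(-\infty,y)$, on which we may assume $\eta<0$. If $y$ is finite, then $\omega q=0$ a.e. on $(y,\infty)$. So $q\dot q=0$ there, and $q(y)=0$. Before $y$, the inequality $\Phi<0$ gives $\dot q\geq\omega(c_3+c_4)\eta$. This contradicts step 1, and settles the case of \eqref{linA}.

4. Consider \eqref{linB}, and let $t$ belong to a component $J$ of $\{q<0\}$. Suppose $t\leq t_J$ and $\eta(t)\geq0$. Then $\eta\geq0$ and $\dot q\geq0$ in $J$ before $t$, which is impossible since $q\to0$ at $\inf J$. Suppose $t\geq t_J$ and $\eta(t)\leq0$. Then $\eta\leq0$ and $\dot q\leq-\omega c_4q$ in $J$ after $t$. So $\sup J=+\infty$ and $\eta(+\infty)<0$, which is also impossible.

Together with the mirror statements, this shows that $\eta\neq0$, and $\xi\eta\geq0$ a.e., on $\{q\neq0\}$. On $\{q=0\}$ we have $\xi=\omega c_3\eta$ a.e. Thus $\xi\eta\geq0$ a.e., and $q$ vanishes at every zero of $\eta$. On $\{\eta<0\}$ we get $\dot q+\omega c_4q\geq\omega c_3\eta$. By step 1 and its mirror version, no component of $\{\eta\neq0\}$ has a finite endpoint.
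\end{proof}

\subsection*{Monotonicity}
We first apply Proposition \ref{prop:osc} to the right-hand sides of \eqref{red}. In this way the coefficients are never differentiated.

\begin{proposition}\label{prop:mono}
Along every completed profile, $x$ is strictly increasing and
\[
m>0,\qquad L>0,\qquad P\geq0.
\]
In particular, if a profile exists, then $F>0$ in $(x_-,x_+)$.
\end{proposition}

\begin{proof}
1. Put $\eta=m$, $q=n-g(\theta)$, $c_2=\sigma_a$ and $c_3=\sigma_s$. If $\kappa>0$, then \eqref{compl} gives \eqref{linA} with
\[
\vartheta=L-m,\qquad \xi=-L_x\dot x,\qquad c_1=L_\theta/\kappa,\qquad c_4=g'/\kappa.
\]
If $\kappa=0$, differentiating $L=m$ gives \eqref{linB} with $\xi=-g'L_x\dot x/L_\theta$ and $c_4=g'\sigma_a/L_\theta$. In both cases $\xi$ has the sign of $\dot x$.

2. Let $J$ be a component of $\{h<0\}$. We must show that in $J$ the function $x$ is first nonincreasing and then nondecreasing. If not, there are $t_1<t_2$ in $J$ with $x(t_1)=x(t_2)$ and $x>x(t_1)$ in between. Since $P\dot x\geq0$, we have $P\geq0$ at $t_1$ and $P\leq0$ at $t_2$. By \eqref{signs}, both $\theta$ and $L$ are at least as large at $t_2$ as at $t_1$. On the other hand, in $J$ we have $\kappa\dot\theta=\omega h$ if $\kappa>0$, and $\dot L=\omega\sigma_ah$ if $\kappa=0$. Hence $z(t_1)=z(t_2)$. But $x$ is strictly monotone on a segment, a contradiction. The components of $\{h>0\}$ are symmetric.

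3. If $m\equiv0$, then \eqref{red} shows in turn that $n$, $\theta$ and $x$ are constant, which is excluded. By Proposition \ref{prop:osc}, $m$ never vanishes and $m\dot x\geq0$. As $x_-<x_+$, we get $m>0$ and $\dot x\geq0$, hence $P\geq0$. Also $L>0$, since $L=\Phi$ if $\kappa>0$ and $L=m$ if $\kappa=0$. By \eqref{same}, $F(x)\geq L>0$ along the completed profile, on which $x$ takes all values in $(x_-,x_+)$.

Finally, suppose that $x$ is constant on an interval of values of $z$. There $P=0$, so $\theta$ is constant, and so is $m=L$. Then $n=g(\theta)$ is constant and $m=0$, a contradiction.
\end{proof}

\subsection*{Uniqueness}
Next we compare two profiles.

\begin{proposition}\label{prop:uniq}
Under \eqref{U1} and \eqref{U2}, any two profiles $(x_i,\theta_i,m_i,n_i)$, $i=1,2$, are translates of each other.
\end{proposition}

\begin{proof}
1. {\it Let $\kappa>0$.} Along each profile we take the optical depth $t=\int\sigma_s\,dz$ as independent variable, without filling in the jumps. We translate so that $n_1(0)=n_2(0)$. Let $K(\theta)$ be a primitive of $\kappa\sigma_s$, and put
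\begin{equation}\label{diff}
\begin{gathered}
\vartheta=K(\theta_1)-K(\theta_2),\qquad q=m_1-m_2,\qquad \eta=n_1-n_2,\\
\xi=L(x_2,\theta_2)-L(x_1,\theta_2).
\end{gathered}
\end{equation}
These functions satisfy \eqref{linA} with $\omega=c_2=1$ and $c_3=\sigma_a/\sigma_s$, while $c_1$ and $c_4$ are positive difference quotients. Moreover, $\xi$ has the sign of $x_1-x_2$. If $\xi$ switches on every component, Proposition \ref{prop:osc} gives $\eta\equiv0$, and then $q,\vartheta,\xi$ vanish too. By symmetry, it suffices to consider an interval where $\theta_1<\theta_2$.

If $a>0$, then $\dot x_i=Q(x_i,\theta_i)$ with $Q=P/(a\sigma_s)$. At a point where $x_1=x_2=x$ we have $P(x,\theta_1)>P(x,\theta_2)\geq0$. By \eqref{U1}, $Q(x,\theta_1)>Q(x,\theta_2)$. So $x_1-x_2$ can cross zero only upward, as required.

If $a=0$, all one-sided limits of $x_i$ satisfy $\Theta(x_i)=\theta_i$. Hence those of $x_1$ differ from those of $x_2$, and $x_1-x_2$ can change sign only at isolated jump points. Suppose that $x_{1\ell}>x_{2\ell}$ and $x_{1r}<x_{2r}$ at such a point. By monotonicity, $x_{2\ell}<x_{1\ell}\leq x_{1r}<x_{2r}$. The entropy condition for the second profile gives $\theta_1=\Theta(x_{1r})\geq\theta_2$, a contradiction.

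2. {\it From now on let $\kappa=0$.} By Proposition \ref{prop:mono}, along the completed profiles $\theta_i,m_i,n_i$ are continuous functions of $x\in[x_-,x_+]$, and $m_i=L(x,\theta_i)$. We compare the profiles at equal values of $x$. Then $m_1-m_2$ has the sign of $\theta_1-\theta_2$, and $d:=n_1-n_2$ vanishes at both ends. It suffices to prove that $d\equiv0$ and $m_1\equiv m_2$, since $z$ is recovered from $dz=dn/(\sigma_sm)$.

{\it Suppose $a>0$.} Then $P>0$ along each profile. Indeed, at a zero of $P\geq0$ we would have $x'=x''=\theta'=m'=0$ and $L_\theta\theta''=m''=\sigma_a\sigma_sm>0$, so that $P''<0$. Therefore
\[
\frac{dn}{dx}=\frac{a\sigma_sL}{P},\qquad \frac{dm}{dx}=\frac{a\sigma_a}{P}\,(n-g(\theta)).
\]
By \eqref{U1}, the first right-hand side is strictly increasing in $\theta$ where $L,P>0$. At a positive maximum of $d$ we thus have $\theta_1=\theta_2$, and the derivative of $m_1-m_2$ is positive. So $d$ increases to the right of that point, a contradiction. By symmetry $d\equiv0$, and then $\theta_1\equiv\theta_2$.

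3. {\it Suppose $a=0$.} We use the common parameter $t=x+n_1(x)+n_2(x)$. With $r=\sigma_a/\sigma_s$ and $g_i=g(\theta_i)$, the functions $n_i$ and $m_i^2$ are Lipschitz in $t$, and a.e.
\begin{equation}\label{energy}
m_i\dot m_i=r(x,\theta_i)\,(n_i-g_i)\,\dot n_i,\qquad \dot n_i\geq0.
\end{equation}
In particular,
\begin{equation}\label{contact}
g_1=g_2\quad\textrm{and}\quad(g_1-n_1)\,\dot n_1=(g_1-n_2)\,\dot n_2\qquad\textrm{a.e. on }\{m_1=m_2\}.
\end{equation}
Let $(\alpha,\beta)$ be a component of $\{m_1>m_2\}$. There $m_2<m_1\leq F$, so the second profile runs along a segment, and $m_2>0$ and $n_2$ are constant. Hence $\alpha,\beta$ are interior points, and $m_1$ leaves the value $m_2$ upward at $\alpha$ and returns to it at $\beta$. By \eqref{energy},
\begin{equation}\label{gap}
n_1(\alpha)\geq g_1(\alpha),\qquad n_1(\beta)\leq g_1(\beta),\qquad d(\alpha)<d(\beta).
\end{equation}

We claim that $Z:=\{m_1=m_2,\ n_2<n_1\leq g_1\}$ is empty. If not, let $t_0$ be the last point where $d$ attains its maximum on $Z$. Choose $I=[t_0,t_1)$ on which $n_2<\min(n_1,g_2)$. By \eqref{gap} with the indices exchanged, no component of $\{m_2>m_1\}$ starts in $I$. So $m_1\geq m_2$ in $I$. Where $m_1>m_2$ we have $\dot n_2=0$, and where $m_1=m_2$ we have $\dot n_2\leq\dot n_1$ by \eqref{contact}. Thus $d$ is nondecreasing in $I$.

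If a component of $\{m_1>m_2\}$ started in $I$, its right endpoint would be a point of $Z$ with a larger value of $d$, by \eqref{gap}. Hence $m_1=m_2$ in $I$. By the choice of $t_0$, we have $n_2<g_1<n_1$ in $(t_0,t_1)$. Now \eqref{contact} forces $\dot n_1=0$, so $m_1$ is constant in $I$. Since $x$ increases and $L=m_1$, the temperature $\theta_1$ increases. Then $g_1>g_1(t_0)\geq n_1$ in $(t_0,t_1)$, a contradiction. The claim is proved.

4. The facts used in step 3 are preserved if we change the signs of $t$, $x$, $\theta_i$, $n_i$ and $g_i$, keep $m_i$, and exchange the indices. So the set $\{m_1=m_2,\ g_1\leq n_2<n_1\}$ is empty as well. Hence, wherever $m_1=m_2$ and $d\neq0$, the value $g_1$ lies strictly between $n_1$ and $n_2$.

This is incompatible with \eqref{gap}, where either $d(\beta)>0$ or $d(\alpha)<0$. Therefore $m_1\equiv m_2$. Finally, \eqref{contact} gives $\dot n_1=\dot n_2=0$ a.e. on $\{d\neq0\}$, so $d\equiv0$.
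\end{proof}

\section{Construction of the heteroclinic orbits}\label{sec:exist}

In this Section we assume that $F>0$ in $(x_-,x_+)$, and we set
\[
D:=\{(x,\theta)\,:\,x_-\leq x\leq x_+,\ P\geq0,\ L\geq0\}.
\]
Since $L(x,\theta_-)<0$ for $x>x_-$, we have $\theta_-\leq\theta\leq\Theta(x)$ in $D$. So $D$ is compact.

\begin{lemma}\label{lem:ends}
Consider a solution of \eqref{red} on $\mathbb R$ with $(x,\theta)\in D$, $x$ nondecreasing, $m\geq0$ and $n$ bounded. For all $z$ and all $\ell>0$,
\begin{equation}\label{repel}
|L-m|(z)\leq\osc m+C\osc x+C\,\ell^{-1}\max\nolimits_D\kappa .
\end{equation}
Here the oscillations are taken over $[z,z+\ell]$, and $C$ depends only on $L$ and on a compact rectangle containing $D$. For smooth solutions, the term $C\osc x$ can be omitted from the upper bound for $m-L$. At each end of $\mathbb R$ the solution converges to $W_-$ or to $W_+$.
\end{lemma}

\begin{proof}
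For \eqref{repel} we may assume $\kappa>0$. Suppose that $b:=(L-m)(z)-\osc m-C\osc x>0$, where $C$ bounds $|L_x|$. On $[z,z+\ell]$ we have $L-m\geq b$ as long as $\theta\geq\theta(z)$. So $\theta$ increases on the whole interval, by at least $b\ell/\max\kappa$, and this is at most the diameter of $D$. The bound for $m-L$ is symmetric. In that case $\osc x$ is not needed, since $L'=L_xx'+L_\theta\theta'<0$ while $L<m$.

The functions $x$ and $n$ are monotone and bounded. The function $m$ is Lipschitz and integrable, so it tends to $0$ at $\pm\infty$. By \eqref{repel} with large $\ell$, also $L\to0$. Hence $\theta$ converges. By \eqref{red}, the limits satisfy $P=0$ and $n=g(\theta)$. So $F$ vanishes there, and they are $W_-$ or $W_+$.
\end{proof}

We first treat the fully dissipative case, by shooting backward from $W_+$ in the manner of Wa\.zewski.

\begin{lemma}\label{lem:shoot}
If $a>0$, $\kappa>0$ and $F'(x_+)<0$, then a profile exists.
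\end{lemma}

\begin{proof}
1. Along any solution in $\mathcal Q\times\mathbb R^2$, the vector $w:=(P,\ m-L,\ n-g,\ m)$ satisfies $w'=Mw$, where
\[
M=\begin{pmatrix}
P_x/a&-P_\theta/\kappa&0&0\\
-L_x/a&L_\theta/\kappa&\sigma_a&0\\
0&g'/\kappa&0&\sigma_s\\
0&0&\sigma_a&0
\end{pmatrix}.
\]
The entries next to the diagonal are positive. So, if $w\neq0$ has nonnegative components at some point, all its components are positive afterward. Then $m$ is positive and increasing, which is impossible on an orbit converging to $W_+$.

Let $\mathcal C_+$ be the open cone with sign pattern $(+,-,+,-)$, and let $\mathcal C_-=-\mathcal C_+$. The vector $(w_1,-w_2,w_3,-w_4)$ solves a system of the same type in reversed time. So, if $w\in\overline{\mathcal C_\pm}\setminus\{0\}$ at some point, then $w\in\mathcal C_\pm$ at all earlier points.

2. We use the classical properties of a tridiagonal matrix with positive entries next to the diagonal \cite{GK}. It is diagonally similar to a symmetric matrix, and its eigenvalues $\lambda_1>\dots>\lambda_4$ are simple. The eigenvector $e_k$ has nonzero first and last components and exactly $k-1$ changes of sign.

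The lower right $2\times2$ block of $M$ has eigenvalues $\pm\sqrt{\sigma_a\sigma_s}$, so $\lambda_1>0>\lambda_4$ by interlacing. At $W_+$ we have $\det M=\sigma_a\sigma_sP_\theta F'/(a\kappa)>0$. Hence $\lambda_2>0>\lambda_3$.

Thus $w$ is a system of coordinates near $W_+$, and the stable manifold of $W_+$ is a two-dimensional node. Exactly two of its orbits approach $W_+$ along $\pm e_4$; one lies in $\mathcal C_+$ and the other in $\mathcal C_-$. They separate the orbits approaching along $e_3$ from those approaching along $-e_3$. We normalize $e_3$ so that its first and last components are positive.

Join the two exceptional orbits by an arc in the local stable manifold, across the orbits that approach along $e_3$. The points of the arc whose orbits meet $\mathcal C_+$, respectively $\mathcal C_-$, form two nonempty relatively open sets. These are disjoint by step 1. By connectedness, some orbit approaching along $e_3$ meets neither cone. By step 1, it meets neither closure.

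3. On this orbit, let $(z_0,+\infty)$ be the maximal interval of existence on which $P>0$ and $m>0$. There $L'<0$ whenever $L\leq0$. Since $L(+\infty)=0$, it follows that $L>0$. The inequalities $P>0$ and $L>0$ are incompatible at $x=x_-$. So $(x,\theta)$ stays in $D$.

If $z_0$ is finite, the orbit therefore extends beyond $z_0$, and $w_1$ or $w_4$ vanishes at $z_0$. Recall that $w$ must have a negative component. If $w_1=0$, then $w_1'\geq0$ gives $w_2\geq0$. So $w_3<0$ and $w\in\overline{\mathcal C_-}$. If $w_4=0$, then $w_3\geq0$. So $w_2<0$ and $w\in\overline{\mathcal C_+}$. Both are excluded, hence $z_0=-\infty$.

Finally, $n\geq n_-$. Otherwise $m'$ would stay below a negative constant near $-\infty$. Then $m\to+\infty$ and $\theta'\to-\infty$ there, which is impossible in $D$. By Lemma \ref{lem:ends}, the orbit converges at $-\infty$, and the limit is $W_-$ because $x$ is increasing.
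\end{proof}

\begin{proposition}\label{prop:exist}
If $F>0$ in $(x_-,x_+)$, then a profile exists.
\end{proposition}

\begin{proof}
1. For large $k$, replace $a$, $\kappa$ and $P$ by
\[
a_k=a+\tfrac1k,\qquad\kappa_k=\kappa+\tfrac1k,\qquad P_k=P+\tfrac1k(x_+-x)(x-x_-).
\]
This preserves \eqref{signs} and the end states. The corresponding functions $\Theta_k,F_k$ converge uniformly to $\Theta,F$ on $[x_-,x_+]$, with $F_k\geq F$ and $F_k'(x_+)<F'(x_+)\leq0$. Lemma \ref{lem:shoot} gives profiles $(x_k,\theta_k,m_k,n_k)$. We normalize them by $n_k(0)=\frac12(n_-+n_+)$.

2. The pairs $(x_k,\theta_k)$ stay in a fixed compact set, and $n_-<n_k<n_+$. The $m_k$ are positive and equi-Lipschitz, with bounded integrals, so they are uniformly bounded. Along a subsequence, $x_k$ converges pointwise to a nondecreasing function $x$, and $(m_k,n_k)\to(m,n)$ locally uniformly.

If $\kappa>0$, the $\theta_k$ are equi-Lipschitz, and we may assume that they converge locally uniformly. If $\kappa=0$, we use \eqref{repel} with $\ell=(\max\kappa_k)^{1/2}$. At every continuity point of $x$ it shows that $\theta_k$ converges to the solution $\theta$ of $L(x,\theta)=m$. It also gives
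\begin{equation}\label{oneside}
m_k\leq L(x_k,\theta_k)+o(1)\leq F_k(x_k)+o(1)\qquad\textrm{uniformly on }\mathbb R.
\end{equation}

If $a>0$, we pass to the limit in $x_k'=P_k/a_k$. If $a=0$, then $P_k\geq0$ and $\int P_k\,dz=\int a_k\,dx_k\to0$, so $P=0$ a.e. Thus the limit solves \eqref{red}. By Lemma \ref{lem:ends} and the normalization, it connects $W_-$ to $W_+$.

3. It remains to check the entropy condition at a jump point $z_0$. Given $\bar x\in(x_\ell,x_r)$, there are $z_k\to z_0$ with $x_k(z_k)=\bar x$. If $\kappa>0$, then $\Theta_k(\bar x)\geq\theta_k(z_k)$, and so $\Theta(\bar x)\geq\theta(z_0)=\Theta(x_\ell)$. If $\kappa=0$, then \eqref{oneside} gives $F(\bar x)\geq m(z_0)=F(x_\ell)$.
\end{proof}

\begin{remark}\label{rem:gibbs}\rm
For compressive shocks, existence does not need the hypothesis $e_v\geq0$ if $p$ and $e$ obey the thermodynamic identity $e_v=\theta p_\theta-p$. In that case $L_x=-j(\theta p_\theta+P)$ is negative wherever $P\geq0$. By \eqref{same}, this holds at every zero of $L(\cdot,\theta_-)$ in $[x_-,x_+]$. So $x_-$ is the only such zero, and $D$ is still compact. The proofs of this Section then apply with $\mathcal Q$ replaced by the open neighbourhood $\{L_x<0\}$ of $D$.
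\end{remark}

\section{Back to the radiating gas}\label{sec:back}

\subsection*{Jumps and the inviscid limit}
We can now collect the previous results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part {\bf i} follows from Propositions \ref{prop:mono} and \ref{prop:exist}, and part {\bf iii} is Proposition \ref{prop:uniq}. The monotonicity in part {\bf ii} is given by Proposition \ref{prop:mono}, and smoothness for $\mu>0$ was noted in Section \ref{sec:red}. If $\mu=0$, the open intervals of values of $v$ crossed by different jumps are disjoint. The function $[\rho]\Psi$ takes the same value at the two ends of such an interval. By \eqref{adm}, it has a local maximum point inside.
\end{proof}

For a polytropic gas both $H$ and $\Theta$ are concave parabolas, so there is at most one jump. If $\kappa=0$, the temperature jumps together with the density, since $L$ is continuous. Our construction also shows that the entropy condition \eqref{adm} selects the physical profile.

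\begin{corollary}\label{cor:limit}
Assume \eqref{eos} and \eqref{chord}. Let $\mu_k,\kappa_k>0$ tend to zero locally uniformly, at any relative rate. Choose any corresponding profiles, normalized by $n_k(0)=\frac12(n_-+n_+)$. They converge to the profile of the radiative Euler equations at all its points of continuity.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:mono}, steps 2 and 3 of the proof of Proposition \ref{prop:exist} apply to every subsequence, with $P_k=P$. The limit is unique by Proposition \ref{prop:uniq}.
\end{proof}

\subsection*{Multiple profiles}
The mechanism behind Theorem \ref{thm:many} is that, with radiation, a local change of the viscosity displaces the whole profile in the $(x,\theta)$ plane.

\begin{lemma}\label{lem:disjoint}
Let $\kappa,\sigma_a,\sigma_s$ be positive constants. Let $0<a_1\leq a_2$ depend only on $x$, and differ somewhere in $(x_-,x_+)$. Then two corresponding profiles trace disjoint curves in the $(x,\theta)$ plane.
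\end{lemma}

\begin{proof}
Suppose not. Use the optical depth $t$, and translate so that $x_1=x_2$ and $\theta_1=\theta_2$ at $t=0$. The differences \eqref{diff} solve \eqref{linA} with $\omega=c_2=1$. Moreover, $X:=x_1-x_2$ satisfies
\[
\dot X=b_0X-b_1\vartheta+f,\qquad \xi=b_2X,\qquad
f:=\frac{P(x_2,\theta_2)}{\sigma_s}\Bigl(\frac1{a_1(x_2)}-\frac1{a_2(x_2)}\Bigr),
\]
where $b_0,b_1,b_2$ are continuous and bounded, and $b_1,b_2>0$. By Proposition \ref{prop:mono}, $f\geq0$ and $f\not\equiv0$. Where $\vartheta<0$, the function $X$ crosses zero only upward. So Lemma \ref{lem:half} applies.

Suppose $\eta(0)<0$. Then $q(0)>0$ by {\bf a}, so $\dot\vartheta(0)<0$. Hence $0$ is the left endpoint of a component $J$ of $\{\vartheta<0\}$, and $X>0$ in $J$. Thus $t_J=0$, and $\Phi(0)<0$ contradicts {\bf b}.

Suppose $\eta(0)\geq0$. The system for $(X,-\vartheta,q,\eta)$ is cooperative. If $q(0)\geq0$, then $\eta$ is nonnegative and nondecreasing for $t\geq0$, so $\eta=q=0$ there. The system for $(-X,-\vartheta,-q,\eta)$ is cooperative in reversed time. If $q(0)\leq0$, it follows in the same way that $\eta=q=0$ for $t\leq0$. In either case $q(0)=0$, so both conclusions hold. Then $\vartheta$, $X$ and $f$ vanish identically, a contradiction.
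\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Take a nonzero $\chi\in C_c^\infty(x_-,x_+)$ with $0\leq\chi\leq\mu_*-\mu_0$. For $i=1,\dots,N$, choose a profile for the viscosity $\mu_i=\mu_0+\frac iN\chi(x)$. Let $\Gamma_i$ be the part of its curve in the $(x,\theta)$ plane that lies over the support of $\chi$. The sets $\Gamma_i$ are compact, and pairwise disjoint by Lemma \ref{lem:disjoint}. Choose smooth cut-off functions $0\leq\psi_i\leq1$, with disjoint supports, such that $\psi_i=1$ on $\Gamma_i$. Set
\[
\mu(x,\theta):=\mu_0+\chi(x)\sum_{i=1}^N\frac iN\,\psi_i(x,\theta).
\]
Then $\mu=\mu_i$ along the $i$-th profile. So all $N$ of them are profiles for $\mu$.
\end{proof}

\subsection*{Temperature spikes}
Here the shock is compressive, so no change of sign has been made in Section \ref{sec:red}.

\begin{proof}[Proof of Theorem \ref{thm:spike}]
1. For the gas \eqref{poly}, put
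\[
\Lambda:=P_x+\tau a=j^2+\tau j\mu(\theta)-R\rho^2\theta.
\]
With $U_+=u_+-c=U_c(1-\delta/2)$, the Rankine--Hugoniot conditions give $R\theta_+=U_+U_c(1/\gamma+\delta/2)$. Hence the value of $\Lambda$ at $W_+$ is
\[
\Lambda_+=\rho_+^2U_+U_c\Bigl\{(1+\varepsilon)\Bigl(1-\frac\delta2\Bigr)-\frac1\gamma-\frac\delta2\Bigr\},
\]
which has the sign of $\delta_{\rm spike}-\delta$.

If $\Lambda_+\geq0$, then $\Lambda\geq0$ in $D$. Indeed, for $\theta\geq\theta_+$ we have $\mu(\theta)\geq\mu(\theta_+)$, while $P\geq0$ gives $R\rho^2\theta=p\rho\leq p_+\rho_+$. For $\theta\leq\theta_+$ we have $\Lambda\geq(\theta/\theta_+)\Lambda_+$, because $\mu/\theta$ is nonincreasing and $\rho\leq\rho_+$.

2. {\it Let $\Lambda_+\geq0$.} If $\mu=0$, then $\theta=\Theta(x)$ and $d\Theta/dx=-P_x/P_\theta\geq0$, so we are done. Let $\mu>0$, and define
\[
y:=-L_xx'=\frac{(B-j^2v)\,P}{\mu},\qquad X:=y-\tau L,\qquad Y:=m'+\tau m.
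\]
All three tend to $0$ at $\pm\infty$, and $y\geq0$. From \eqref{red},
\begin{equation}\label{Y}
Y'=\tau Y-\sigma_a\,g'(\theta)\,\theta'.
\end{equation}
Let $(z_1,z_2)$ be a component of $\{\theta'<0\}$, possibly unbounded. In it $B-j^2v$ is increasing, $\mu$ is nonincreasing and $P'\geq P_xP/a$. So $y'\geq P_x\,y/a$, and
\[
X'=y'+\tau y-\tau L_\theta\theta'>\Lambda\,y/a\geq0.
\]
At a finite endpoint, $\theta'=0$ and $L=m$, so $X+Y=-(L-m)'$. Since $L\leq m$ inside the interval, $X+Y\geq0$ at $z_1$ and $X+Y\leq0$ at $z_2$. The same holds trivially at an infinite endpoint. Therefore
\[
Y(z_2)\leq-X(z_2)<-X(z_1)\leq Y(z_1).
\]
If $Y(z_1)>0$, then \eqref{Y} would make $Y$ increasing in the interval. So $Y(z_2)<Y(z_1)\leq0$, and in particular $z_2$ is finite.

Thus, if $\theta$ is not monotone, $Y$ has a negative minimum on the closed set $\{\theta'\geq0\}$, at some point $z_0$. By \eqref{Y}, $Y'(z_0)<0$. So $z_0$ is the left endpoint of a component of $\{\theta'<0\}$. At its right endpoint $Y$ is smaller still, a contradiction.

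3. {\it Let $\Lambda_+<0$}, and suppose that $\theta\leq\theta_+$ everywhere. As $z\to+\infty$,
\[
P(x,\theta)\geq P(x,\theta_+)=\bigl(\tau j\mu(\theta_+)-\Lambda_++o(1)\bigr)(x_+-x)>0.
\]
This is impossible if $\mu=0$. If $\mu>0$, it gives $x_+-x=O(e^{-\lambda z})$ for some $\lambda>\tau$. Since $0<L(x,\theta)\leq L(x,\theta_+)$, the same estimate holds for $L$ and for $\theta_+-\theta$. With $K(x,\theta):=\int_{\theta_+}^\theta\kappa(x,s)\,ds$, we have $m=L-K'+K_xx'$. Hence
\[
n_+-n(z)=\sigma_s\int_z^{+\infty}m=O(e^{-\lambda z}).
\]
On the other hand, the elliptic equation gives
\[
n_+-n(z)=\frac\tau2\int_{\mathbb R}e^{-\tau|z-s|}\bigl(g(\theta_+)-g(\theta(s))\bigr)\,ds.
\]
The integrand is nonnegative, and positive near $s=-\infty$. So the right-hand side is at least a positive multiple of $e^{-\tau z}$ for $z\geq0$, a contradiction.
\end{proof}

\section{Conclusions}

For the gases in the class \eqref{eos}, whether a shock has a radiative profile is decided by the equation of state alone, through the chord condition. Neither the size of the shock nor the coefficients play any part. Uniqueness holds without further conditions for the radiative Euler equations. With viscosity, it can be destroyed by a uniformly small change of the viscosity law, so \eqref{U1} cannot simply be dropped.

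Two questions on the model \eqref{model} remain open. We do not know whether \eqref{U2} is needed for uniqueness in a heat-conducting gas. Also, when $e_v$ takes negative values, we have proved only existence for compressive shocks (Remark \ref{rem:gibbs}), and have not classified the profiles. Finally, the present arguments say nothing about stability. It would be interesting to know which of the profiles of Theorem \ref{thm:many} are stable.

\end{document}
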